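\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Jordan realisers, running maxima, and least elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Normann and Sanders have shown that, in Kleene's S1--S9 and given $\exists^2$, three operations on functions of bounded variation compute each other: finding a Jordan decomposition, finding the supremum, and listing the points of discontinuity. They have also shown that the first operation, combined with a well-ordering of $[0,1]$, computes Kleene's quantifier $\exists^3$. We give short and mutually independent proofs of both theorems. The Jordan decomposition is obtained by alternating two \emph{running maxima}, with no approximation by partitions. For $\exists^3$, we only use that a decomposition $f=g-h$ provides the \emph{upper bound} $g(1)-h(0)$ for $f$, so that no discontinuity has to be located and no set enumerated.
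\end{abstract}

\maketitle

\section{Introduction: maxima, bounds, and well-orderings}\label{intro}
The aim of this note is to simplify the proofs of the two main theorems of \emph{Betwixt Turing and Kleene} by Normann and Sanders (\cite{NS}). We first recall these theorems and then explain what changes in the proofs and where the ideas come from.

\medskip

First of all, the starting point is the following classical result (\cite{Jordan}). Throughout, `monotone' means `non-decreasing'.
\begin{thm}[Jordan]\label{jordan}
If $f:[0,1]\to\R$ has bounded variation, then $f=G-H$ for monotone $G,H:[0,1]\to\R$ with $H\geq 0$.
\end{thm}
Indeed, the variation $v(x)$ of $f$ on $[0,x]$ satisfies $v(y)-v(x)\geq|f(y)-f(x)|$ for $x\leq y$, so we may take $G:=v+f(0)$ and $H:=G-f$. This proof quantifies over the reals, which prompts the following question.
\begin{center}
\emph{What is the S1--S9 strength of a functional that produces\\ such a decomposition from $f$?}
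\end{center}
Functionals of this kind are called \emph{Jordan realisers}, and \cite{NS} gives two answers, both assuming $\exists^2$.
\begin{itemize}
\item[(A)] Decomposing a function of bounded variation, finding its supremum, and listing its discontinuities are equivalent tasks (\cite[Theorem 3.4]{NS}).
\item[(B)] Any Jordan realiser and any well-ordering of $[0,1]$ together compute $\exists^3$ (\cite[Theorem 3.12]{NS}).
\end{itemize}

Secondly, the difficult part of (A) is to obtain a decomposition from suprema. In \cite{NS}, this task is reduced to computing the positive variation. The latter is approximated by optimising over `trails' in a uniform grid, and two further claims show that the approximations converge to the right value. We replace all of this by the iteration
\[
h_0:=0,\qquad g_n(x):=\sup_{y\leq x}\big(h_n(y)+f(y)\big),\qquad h_{n+1}(x):=\sup_{y\leq x}\big(g_n(y)-f(y)\big),
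\]
whose limit is a Jordan decomposition because $h_n+f\leq g_n\leq h_{n+1}+f$. The iteration is borrowed from optimal stopping. It is a deterministic, time-reversed form of the coupled Snell envelopes used for Dynkin games, with both payoffs equal to $f$; see \cite{Bismut} and \cite[\S2]{KQR}. Our contribution is to apply it to (A). The two easy parts of (A) follow \cite{NS}, in condensed form.

\medskip

Thirdly, the proof of (B) in \cite{NS} proceeds in stages. One lists the discontinuities of monotone functions, uses this to enumerate countable sets, passes to a functional $\Omega$ that extracts the element of a singleton, and then performs a transfinite recursion. We replace everything before the recursion by one observation: \emph{an upper bound for functions can be made into an exact test for emptiness, by scaling the input past the bound assigned to the zero function.} The recursion then consists of a single equation. Its underlying idea, which is to isolate the least element of a set, is due to \cite{NS}.

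\medskip

Fourth, Normann and Sanders have since placed the operations in (A) in a large equivalence class, the \emph{$\Omega$-cluster} (\cite{NSbasic}; see also \cite{NSopen,NSambi}). The emptiness test just mentioned is their functional $\Omega_b$. As we recall, \cite{NSbasic} also treats functionals that merely bound the size of a finite set. Lemma \ref{test} and Corollary \ref{bounds} are in the same spirit, and we claim no priority for their statements. We know of no earlier proofs of (A) and (B) as short as those below, although we have not compared ours line by line with the proofs of the cluster theorems in \cite{NSbasic}.

\medskip

Finally, Section \ref{prelim} fixes our conventions and Section \ref{main} contains the proofs. No result from \cite{NS} or its sequels is assumed.

\section{Preliminaries}\label{prelim}
\subsection{Kleene computability}
We work in \textsf{ZFC}, and `computable' refers to the schemes S1--S9 over the full type structure (\cite{Kleene}, \cite[Ch.\ 5]{LN}). As in \cite{NS}, oracles of type 3 may be partial: a call terminates when its argument is total and belongs to the domain of the oracle.

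Apart from composition and definition by cases, we use the \emph{recursion theorem}: for every index $d$ there is an index $e$ such that $\{e\}(\vec a)\simeq\{d\}(e,\vec a)$ for all $\vec a$ of the given types. An algorithm may therefore call itself, and its termination is then proved by induction. Our recursive calls only change number and real arguments.

\subsection{Some functionals and conventions}\label{conv}
Kleene's quantifiers $\exists^2$ and $\exists^3$ decide, respectively, the formulas
\[
(\exists n\in\N)(\alpha(n)=0)\qquad\text{and}\qquad(\exists\alpha\in\N^\N)(Y(\alpha)=0),
\]
for given $\alpha\in\N^\N$ and $Y:\N^\N\to\N$. We always assume $\exists^2$.

Reals are coded by fast-converging Cauchy sequences; as inputs to functions on $[0,1]$, all elements of $\N^\N$ are read as codes for points of that interval. Functions on $[0,1]$ are type 2 objects that respect equality of reals. Sets and relations are given by characteristic functions, and $\one_X$ is that of $X$. With $\exists^2$, we can decide $=$ and $<$ on $\R$ and compute the supremum of any bounded sequence of reals.

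When we pass a function to an oracle, we code the value $0$ by the constant zero sequence, which $\exists^2$ can arrange. A function that vanishes everywhere is thus always presented as the same type 2 object, denoted $\mathbf{0}$.

Finally, $BV$ is the class of $f:[0,1]\to\R$ for which the sums $\sum_{i<n}|f(x_{i+1})-f(x_i)|$, taken over $0\leq x_0<\dots<x_n\leq 1$, are bounded. \emph{No such bound is supplied with $f$.} The class $BV$ is a vector space and contains all monotone functions.

\section{Main results}\label{main}
This section has two parts, which are logically independent.
\begin{itemize}
\item We prove the equivalence (A) by means of running maxima (Section \ref{equiv}).
\item We prove (B) by means of upper bounds (Section \ref{quant}).
\end{itemize}

\subsection{Jordan realisers and running maxima}\label{equiv}
We begin with the three notions of realiser from \cite[Definition 3.2]{NS}.
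\begin{defi}
Each of the following is a partial functional of type 3 that is defined on all $f\in BV$.
\begin{itemize}
\item A \emph{Jordan realiser} $\J$ returns monotone $g,h:[0,1]\to\R$ with $f=g-h$.
\item A \emph{sup-realiser} $\Su$ returns $\sup_{x\in[0,1]}f(x)$.
\item A \emph{continuity realiser} $\Li$ returns a sequence in $[0,1]$ in which every discontinuity of $f$ occurs.\footnote{Nothing changes if only discontinuities may be listed, with a dummy symbol for blank entries. Since $f$ has one-sided limits, it is continuous at $x$ if and only if $f(x\pm 2^{-n})\to f(x)$, with one sign omitted at the end points, and $\exists^2$ decides this. Similarly, $g$ and $h$ can be made strictly increasing by adding the identity to both.}
\end{itemize}
\end{defi}

\begin{thm}\label{thmA}
Given $\exists^2$, a realiser of any one of these three kinds computes realisers of the other two kinds.
\end{thm}
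\begin{proof}
Fix $f\in BV$. All algorithms below are uniform in $f$ and in the given realiser.

\medskip

First of all, \emph{a sup-realiser $\Su$ computes a Jordan realiser.} For $u\in BV$, the function $\lambda y.u(\min(x,y))$ is also in $BV$, so $\Su$ computes the running maximum
\[
(Ru)(x):=\sup_{y\leq x}u(y)=\Su\big(\lambda y.u(\min(x,y))\big).
\]
Note that $Ru$ is the least monotone function that is pointwise above $u$. Using the recursion theorem, define
\begin{equation}\label{iter}
h_0:=0,\qquad g_n:=R(h_n+f),\qquad h_{n+1}:=R(g_n-f).
\end{equation}
By induction on $n$, the functions $h_n$ and $g_n$ are total and monotone. In particular, $R$ is only ever applied to functions in $BV$. As $u\leq Ru$, we have
\begin{equation}\label{sandwich}
h_n+f\ \leq\ g_n\ \leq\ h_{n+1}+f.
\end{equation}
To see that the sequences are bounded, let $f=G-H$ be as in Theorem \ref{jordan}; the algorithm does not use $G$ or $H$. We have $h_0\leq H$, and the leastness of $Ru$ gives
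\[
h_n\leq H\ \Longrightarrow\ g_n=R(h_n+f)\leq G\ \Longrightarrow\ h_{n+1}=R(g_n-f)\leq H.
\]
Hence $g:=\sup_n g_n$ and $h:=\sup_n h_n$ are finite, monotone, and computable from $f$, $\Su$, and $\exists^2$. Taking suprema in \eqref{sandwich} yields $h+f\leq g\leq h+f$, that is, $f=g-h$.

\medskip

Secondly, \emph{a Jordan realiser $\J$ computes a continuity realiser.} Let $\J(f)=(g,h)$ and put $k:=g+h$. Use $\exists^2$ to compute the sequence of reals
\[
x_r:=\sup\big(\{0\}\cup\{q\in\Q\cap[0,1]:k(q)<r\}\big)\qquad(r\in\Q).
\]
Suppose $f$ is discontinuous at $x$. Since $|f(y)-f(x)|\leq|k(y)-k(x)|$ for all $y$, the monotone function $k$ is also discontinuous at $x$. Thus $k(x-)<r<k(x+)$ for some $r\in\Q$, where $k(0-):=k(0)$ and $k(1+):=k(1)$. Then $k(q)<r$ for $q<x$ and $k(q)>r$ for $q>x$, so $x=x_r$.

\medskip

Thirdly, \emph{a continuity realiser $\Li$ computes a sup-realiser.} Let $(y_n)_{n\in\N}$ list the terms of $\Li(f)$ and the rationals in $[0,1]$. At any $x$ not in this list, $f$ is continuous, so $f(x)$ is a limit of values at rationals. Hence $\sup_x f(x)=\sup_n f(y_n)$, which $\exists^2$ computes.
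\end{proof}
We note that \eqref{iter} nests its calls to $\Su$, whereas the algorithm in \cite{NS} does not. This makes no difference to S1--S9 computability.

\subsection{Upper bounds and Kleene's $\exists^3$}\label{quant}
Fix a Jordan realiser $\J$. For $f\in BV$ with $\J(f)=(g,h)$, let $\B(f)$ be the least natural number that is at least $g(1)-h(0)$. Then $\B$ is computable in $\J$ and $\exists^2$, and
\begin{equation}\label{bound}
f(x)\leq\B(f)\qquad\text{for all $f\in BV$ and $x\in[0,1]$}.
\end{equation}
This is all that we shall use about $\J$. Put $c:=\B(\mathbf{0})+1$.

\begin{lemma}\label{test}
If $Z\subset[0,1]$ has at most one element, then $\B(c\one_Z)$ is defined, and $Z=\emptyset$ if and only if $\B(c\one_Z)<c$.
\end{lemma}
\begin{proof}
The variation of $c\one_Z$ is at most $2c$, so $c\one_Z\in BV$. If $Z$ is empty, then $\B(c\one_Z)=\B(\mathbf{0})<c$. Otherwise $c\one_Z$ takes the value $c$, and $\B(c\one_Z)\geq c$ by \eqref{bound}.
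\end{proof}

\begin{thm}\label{thmB}
For any Jordan realiser $\J$ and any well-ordering $\prec$ of $[0,1]$, the combination of $\J$, $\prec$, and $\exists^2$ computes $\exists^3$.
\end{thm}
\begin{proof}
We first decide whether a given set $X\subset[0,1]$ is empty. By the recursion theorem, there is an algorithm for a $\{0,1\}$-valued function $\chi$ such that
\begin{equation}\label{least}
\chi(x)\simeq
\begin{cases}
1&\text{if $x\in X$ and $\B(c\chi_x)<c$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Here $\chi_x(y)$ is $\chi(y)$ if $y\prec x$, and is $0$, without a recursive call, if $y\not\prec x$. We show by induction along $\prec$ that \emph{$\chi(x)$ terminates, with value $1$ exactly when $x$ is the $\prec$-least element of $X$.}

Suppose this holds for all $y\prec x$. Then $\chi_x$ is total. It is the characteristic function of the singleton $\{\min_\prec X\}$ if some element of $X$ precedes $x$, and of $\emptyset$ otherwise. By Lemma \ref{test}, $\B(c\chi_x)$ is defined, and it is below $c$ exactly when no element of $X$ precedes $x$. The claim for $x$ now follows from \eqref{least}.

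Thus $\chi$ is the characteristic function of a set with at most one element, which is empty if and only if $X$ is. By Lemma \ref{test} again,
\[
X=\emptyset\ \Longleftrightarrow\ \B(c\chi)<c,
\]
and the right-hand side is decidable uniformly in $X$.

Finally, each $x\in(0,1]$ has a unique binary expansion with infinitely many ones. Let $\alpha_x\in\N^\N$ list the number of zeros immediately before each successive one. Then $x\mapsto\alpha_x$ is computable in $\exists^2$ and maps $(0,1]$ onto $\N^\N$. We obtain $\exists^3(Y)$ by applying the above to $X:=\{x\in(0,1]:Y(\alpha_x)=0\}$.
\end{proof}
The proof only needs an emptiness test for sets with at most one element. It therefore also covers the variant in \cite{NS} where $\J$ is replaced by $\Omega$, since one can test whether $\Omega(Z)\in Z$.

\medskip

In conclusion, the same scaling argument adds a fourth task to Theorem \ref{thmA}.
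\begin{cor}\label{bounds}
Given $\exists^2$, any functional $\B:BV\to\N$ satisfying \eqref{bound} computes a sup-realiser, and conversely.
\end{cor}
\begin{proof}
For $f\in BV$ and $r\in\Q$, put $f_r:=\max(f-r,0)$, which is in $BV$. If $\sup f\leq r$, then $nf_r=\mathbf{0}$ for all $n\in\N$. If $\sup f>r$, then $\B(nf_r)\to\infty$ as $n\to\infty$ by \eqref{bound}. Hence
\[
\sup f>r\ \Longleftrightarrow\ (\exists n\in\N)\big(\B(nf_r)>\B(\mathbf{0})\big).
\]
So $\B$ and $\exists^2$ decide the lower Dedekind cut of $\sup f$, and thereby compute this real. For the converse, round $\Su(f)$ up to a natural number.
\end{proof}

\end{document}
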